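\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\bP}{\overline{\Phi}}
\newcommand{\bT}{\overline{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{Central limit theorems for negatively associated hyperuniform point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
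We study when repulsion alone forces a hyperuniform point process to have Gaussian fluctuations at large scales. Repulsion is understood as negative association, a property shared by determinantal processes and independently perturbed lattices. We assume no mixing rate and no identity between higher-order correlations: the remaining hypotheses bear on the pair correlation. In dimension $d\ge2$, the number of points in a large convex body is asymptotically Gaussian for every stationary process of Class I or II. In every dimension, all smooth linear statistics are asymptotically Gaussian as soon as one of them has a variance of the smallest possible order $r^{d-2}$. In the plane, this is the bounded variance regime in which the Gaussian free field appears. Both thresholds are sharp: for each slower power-law decay of the pair correlation, we construct a weakly stationary negatively associated point process, and a strictly stationary negatively associated field, whose fluctuations have no Gaussian limit point.
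\end{abstract}

\section{Introduction}

\subsection{Motivation and related works}

A point process $\Phi$ in $\R^d$ is hyperuniform when the variance of its number of points in a ball grows more slowly than the volume~\cite{Tor18,LR25}. This is a second-order property, and one would like to know what it implies for the whole distribution of the linear statistics
\[
T_r(f):=\int_{\R^d} f(x/r)\,\Phi(dx),\qquad r\to\infty .
\]
The simulations of Torquato, Kim and Klatt~\cite{TKK21} indicate that disordered hyperuniform systems have Gaussian counts when $d\ge 2$. For independently perturbed lattices and smooth $f$, Mastrilli~\cite{Mas25} proved central limit theorems for $d\ge3$ and, under mild assumptions, for $d=2$, and found non-Gaussian limits for $d=1$. It is natural to ask which part of this picture is specific to the model, and which part follows from the repulsion between the points.

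The available central limit theorems use much more than repulsion. When the variance grows polynomially, they rest on a determinantal structure~\cite{Sos02}, on the strong Rayleigh property~\cite{GLP17}, or on bounds for the truncated correlations of all orders~\cite{MY80,LR25}. When the variance is bounded or tends to zero, they rest on exact cancellations in the cumulants. Such cancellations were found by Rider and Vir\'ag for the Ginibre process and related models~\cite{RV07}, by Haimi and Romero for reproducing kernels with an envelope condition~\cite{HR24}, and by Mastrilli for perturbed lattices. Krishnapur and Yogeshwaran~\cite{KY24} derive them from integral identities for the higher-order correlations, which are part of their assumptions. Flimmel and Lotz~\cite{FL26} treat decorated lattices, where a mixing field of local first moments is built into the model.

The standard qualitative notion of repulsion is \emph{negative association}~\cite{JP83,Pem00}: increasing functions of disjoint regions are negatively correlated. Newman's central limit theorem~\cite{New84} states that, for such a stationary sequence, the partial sums divided by $\sqrt n$ have a Gaussian limit whose variance is the sum of the covariances. The hyperuniform case is exactly the case where this sum vanishes, and the theorem then gives a degenerate limit. Its version for point processes~\cite{PDL19} also requires a variance of volume order. The obstacle is that, in a hyperuniform system, the covariances between blocks cancel the variances of the blocks, so that the blocks cannot be treated as independent.

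In this paper we treat this degenerate case. We give conditions on the pair correlation under which negative association implies the central limit theorem, including the regimes of bounded and of vanishing variance, and we show by counterexamples that their exponents cannot be improved. To our knowledge, neither the positive nor the negative results were known for this class.

Section~\ref{sec:summary} states the results, Section~\ref{sec:ideas} describes the proofs and Section~\ref{sec:notations} fixes the notations. Section~\ref{sec:var} estimates variances and higher moments. Gaussian limits are proved in Section~\ref{sec:gauss} and non-Gaussian ones in Section~\ref{sec:nongauss}. Section~\ref{sec:stat} extends the results to randomly shifted processes, and Section~\ref{sec:NA} gathers the facts on negative association used along the way.

\subsection{Summary of the results}\label{sec:summary}

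A random vector is negatively associated (NA) if $\Cov(F,H)\le0$ whenever $F$ and $H$ are square integrable nondecreasing functions of disjoint sets of its coordinates. To cover both point processes and real-valued fields $\sum_{x\in\Z^d}X_x\delta_x$, we work with a random signed Radon measure $\Phi$ on $\R^d$. Let $Q=[0,1)^d$. We call $\Phi$ \emph{admissible} if:
\begin{itemize}
\item[(A1)] $(\Phi(B_1),\dots,\Phi(B_n))$ is NA for all disjoint bounded Borel sets $B_1,\dots,B_n$;
\item[(A2)] $\sup_{k\in\Z^d}\E[|\Phi|(k+Q)^p]<\infty$ for all $p$, and the mean and covariance measures of $\Phi$ are invariant under $\Z^d$;
\item[(A3)] $\Var\Phi(B(0,r))=o(r^d)$, and $\Phi$ is not deterministic.
\end{itemize}
For a simple point process with a periodic locally finite intensity, the moment bound follows from (A1) (Lemma~\ref{lem:subP}). We call $\Phi$ \emph{weakly stationary} if its mean and covariance measures are invariant under all translations.

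By (A1), the restriction of the covariance measure to the complement of the diagonal has the form $-J$, where $J$ is a nonnegative measure. All our conditions involve the measure
\[
\nu(B):=J\big(\{(x,y):\ x\in Q,\ y-x\in B\}\big),
\]
which is finite and non-zero (Lemma~\ref{lem:dirichlet}). For a stationary point process with intensity $\rho$ and two-point function $\rho_2$, one has $\nu(dy)=(\rho^2-\rho_2(0,y))dy$. For $s\in\{1,2\}$ and $r\ge1$, set
\[
\ell_s(r):=\int\min(|y|,r)^s\,\nu(dy),\qquad v_s(r):=r^{d-s}\ell_s(r).
\]
The function $v_1$ gives the order of the variance of counts, and $v_2$ that of smooth statistics. The following condition says that the correlations at distance of order $r$ carry a negligible part of this variance:
\begin{equation}\tag{$L_s$}
r^s\,\nu(r<|y|\le 2r)=o(\ell_s(r))\qquad(r\to\infty).
\end{equation}
It holds in particular when $\int|y|^s\nu(dy)<\infty$. We say that $T_r(f)$ \emph{satisfies the CLT} if $(T_r(f)-\E T_r(f))/\sqrt{\Var T_r(f)}$ converges in distribution to $\mathcal N(0,1)$.

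The next theorem gathers Proposition~\ref{prop:var} and Theorems~\ref{thm:high}, \ref{thm:d2}, \ref{thm:d1}, \ref{thm:cex} and~\ref{thm:field}.

\begin{theorem}\label{thm:main}
Let $\Phi$ be admissible, $W$ a convex body and $f$ a non-zero Schwartz function.
\begin{enumerate}
\item\label{i:count} If $d\ge2$, $\Phi$ is weakly stationary and $(L_1)$ holds, then $\Phi(rW)$ satisfies the CLT. This is the case whenever $r^{1-d}\Var\Phi(B(0,r))$ is bounded (Class I) or slowly varying (which includes Class II, where it is equivalent to $c\log r$). Without weak stationarity, under $(L_1)$, the CLT holds along every sequence on which $\Var\Phi(rW)/v_1(r)$ is bounded away from zero.
\item\label{i:d3} If $d\ge3$ and $(L_2)$ holds, then $T_r(f)$ satisfies the CLT.
\item\label{i:gff} Let $d\ge1$ and suppose that $\Var T_r(f_0)=O(r^{d-2})$ for one non-zero Schwartz function $f_0$, or equivalently that $\int|y|^2\nu(dy)<\infty$. Then
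\[
r^{1-d/2}\big(T_r(f)-\E T_r(f)\big)\xrightarrow[r\to\infty]{d}\mathcal N\Big(0,\int_{\R^d}\nabla f\cdot A\nabla f\Big),\qquad A:=\frac12\int yy^{\top}\nu(dy).
\]
\item\label{i:log} If $d=2$ and $\nu(|y|>r)\asymp r^{-2}$, then $T_r(f)$ satisfies the CLT.
\end{enumerate}
In the opposite direction, the following holds.
\begin{enumerate}\setcounter{enumi}{4}
\item\label{i:cex} Let $d>s$ and let $\nu_0$ be a finite non-zero measure on $\R^d\setminus\{0\}$ that violates $(L_s)$. There is a weakly stationary admissible simple point process, whose function $\ell_s$ is comparable to that of $\nu_0$, for which the CLT fails for every convex body if $s=1$, and for every non-zero $f\in C_c^\infty(\R^d)$ if $s=2$.
\item\label{i:field} For all $d\ge1$ and $\alpha\in(0,2)$, there is a strictly stationary admissible field on $\Z^d$ with $\nu(\{y\})\asymp|y|^{-d-\alpha}$ for which the CLT fails along every subsequence, for every non-zero $f\in C_c^\infty(\R^d)$ and, if $\alpha<1$, for every convex body.
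\end{enumerate}
\end{theorem}

For power laws, these statements and Theorem~\ref{thm:cex} give an exact dichotomy.

\begin{corollary}\label{cor:dich}
Let $d\ge2$ and $\alpha>0$. Consider the weakly stationary admissible simple point processes with $\nu(|y|>r)\asymp r^{-\alpha}$. The number of points in $B(0,r)$ satisfies the CLT for all of them if and only if $\alpha\ge1$. The smooth linear statistics satisfy the CLT for all of them if and only if $\alpha\ge2$.
\end{corollary}

Point~\ref{i:count} confirms the observation of~\cite{TKK21} for all negatively associated processes of Classes I and II. The restriction to $d\ge2$ is needed, since a Class I count on the line is an integer with bounded variance. For determinantal processes and perturbed lattices, counts are sums of independent Bernoulli variables and their normality is classical. Negative association provides no such representation.

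Point~\ref{i:gff} concerns the smallest possible order of the variance, because $\Var T_r(f)\asymp r^{d-2}\ell_2(r)$ and $\ell_2$ is nondecreasing. The convergence is joint in $f$ by linearity. When $A$ is a multiple of the identity, the limit is a multiple of the Laplacian of the Gaussian free field. Thus the planar theorem of~\cite{RV07} holds, for periodic or stationary processes, as a consequence of repulsion and of the boundedness of a single variance.

Two families of examples are worth recording. The lattice $\{x+\xi_x: x\in\Z^d\}$ with i.i.d.\ non-constant perturbations is admissible, and $\nu$ is the law of $\xi_0-\xi_0'$ away from the origin, where $\xi_0'$ is an independent copy. Point~\ref{i:gff} then contains the limit theorems of~\cite{Mas25} for square integrable perturbations, with $A=\Cov(\xi_0)$. A determinantal process with a Hermitian kernel $K$ is NA~\cite[Theorem 3.7]{Lyo14}, and $J(dx,dy)=|K(x,y)|^2dx\,dy$. Point~\ref{i:gff} therefore applies to every projection kernel whose modulus is invariant under $\Z^d$ and satisfies $\int_Q\int_{\R^d}|x-y|^2|K(x,y)|^2dy\,dx<\infty$.

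Finally, points~\ref{i:cex} and~\ref{i:field} show that the Gaussian fluctuations found in~\cite{Mas25} for heavy-tailed perturbations in high dimension are \emph{not} a consequence of negative association. Repulsive processes with non-Gaussian fluctuations and polynomially growing variance exist in every dimension. For positive association, counterexamples with non-summable covariances go back to Herrndorf~\cite{Her84}.

\begin{remark}
The point process of point~\ref{i:cex} has a constant intensity and a translation invariant pair correlation, which is the framework of the positive results, but we do not claim that its law is translation invariant. The example of point~\ref{i:field} is strictly stationary, but real-valued. We do not know whether a strictly stationary simple point process can be a counterexample when $d\ge2$.
\end{remark}

\subsection{Main ideas of the proofs}\label{sec:ideas}

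Under (A1)--(A3), the variance is a Dirichlet form with jump measure $J$. Two classical inequalities are then available. Newman's inequality bounds the dependence between statistics with disjoint supports by their covariance. The Rosenthal inequality bounds the moments of a sum of NA variables as if they were independent.

When $d>s$, we cut the test function into $O(K^d)$ pieces with a Lipschitz partition of unity. The variances of the pieces add up to much more than the total variance, which is why the usual block argument fails. For $p$ large, however, their $p$-th moments add up to much less. Iterating the Rosenthal inequality over the scales gives moment bounds of the correct order. Condition $(L_s)$ makes distant pieces asymptotically independent, so that the cumulants of high order vanish. As in~\cite{Sos02}, we conclude with the theorem of Marcinkiewicz.

For smooth statistics in dimensions one and two, small pieces have a variance at least comparable to that of the whole, and this argument breaks down. We then cut the \emph{range} of the test function rather than its domain. The resulting slices have nested supports, so negative association does not seem to apply. In low dimension, however, the process is rigid in the sense of~\cite{GP17}, and adding a constant to a test function does not change the centered statistic. After such an addition, a slice and the sum of the slices below it have disjoint supports. Newman's inequality then shows that the slices are nearly independent. This replaces the combinatorial cancellations used in earlier works.

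The counterexamples hide one non-Gaussian variable in each cell of each dyadic scale, small enough to be masked by the negative correlations at that scale. Cram\'er's theorem shows that it remains visible in the limit.

\subsection{General notations}\label{sec:notations}

We write $\Phi(g)=\int g\,d\Phi$, $\bP(g)=\Phi(g)-\E\Phi(g)$ and $\bT_r(f)=T_r(f)-\E T_r(f)$. The $L^p(\mathbb P)$ norm is $\|\cdot\|_p$. The letters $c,C$ denote positive constants that do not depend on $r$, and $a\asymp b$ means $cb\le a\le Cb$ for large values of the argument. We often use that $\ell_s$ is nondecreasing, that $\ell_s(\lambda r)\le\lambda^s\ell_s(r)$ for $\lambda\ge1$, and that $v_2\le v_1$.

The \emph{tents} of mesh $h$ are the functions $\chi_{h,j}(x)=\prod_{i=1}^d(1-|x_i/h-j_i|)_+$, $j\in\Z^d$. They sum to one, they are $(\sqrt d/h)$-Lipschitz, and each vanishes outside a cube of side $2h$. Two distinct tents whose indices agree modulo $2$ have product zero.

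Let $\cF_2(r)$ be the set of $(4\sqrt d/r)$-Lipschitz functions with values in $[0,1]$ that vanish outside a cube of side $r$. Let $\cF_1(r)$ be the set of functions $\varphi\one_W$, where $\varphi\in\cF_2(r)$ and $W$ is a convex Borel set. For $K\ge2$,
\begin{equation}\label{eq:cut}
g\in\cF_s(r),\quad h=r/(2K)\quad\Longrightarrow\quad g\chi_{h,j}\in\cF_s(r/K)\ \text{ for all }j,
\end{equation}
and at most $(4K)^d$ of these pieces are non-zero.

A family $(Z_r)$ of centered variables with bounded variances is \emph{asymptotically Gaussian} if $\E e^{i\tau Z_r}-e^{-\tau^2\Var Z_r/2}\to0$ for all $\tau\in\R$. If the variances are bounded away from zero, this is the CLT. The property is preserved under limits for the seminorm $\limsup_r\|Z_r\|_2$. Point masses count as Gaussian laws.

\section{Variance and moments of linear statistics}\label{sec:var}

Let $D$ be the restriction of the covariance measure to the diagonal, seen as a measure on $\R^d$, so that
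\[
\Cov(\Phi(g),\Phi(h))=\int gh\,dD-\iint g(x)h(y)\,J(dx,dy).
\]
The first lemma is the usual sum rule, written for periodic measures.

\begin{lemma}\label{lem:dirichlet}
Under (A1) and (A2), the measure $\nu$ is finite. If (A3) also holds, then $\nu\neq0$, $D(dx)=J(dx\times\R^d)$, and
\begin{equation}\label{eq:dirichlet}
\Var\Phi(g)=\cE(g):=\frac12\iint(g(x)-g(y))^2J(dx,dy)=\frac12\int_{Q\times\R^d}\sum_{k\in\Z^d}\big(g(x+k)-g(y+k)\big)^2J(dx,dy)
\end{equation}
for every $g$ that is bounded with compact support, or Schwartz.
\end{lemma}

\begin{proof}
Since $D(B)=\Var\Phi(B)+J(B\times B)$, the measure $D$ is nonnegative. With $\Lambda_n=[0,n)^d$ we get $J(\Lambda_n\times\Lambda_n)\le n^dD(Q)$, and Fatou's lemma gives $\nu(\R^d)\le D(Q)<\infty$. For a Riemann integrable $g$ with compact support, $r^{-d}\sum_kg((x+k)/r)g((y+k)/r)$ is bounded and converges to $\int g^2$. Hence
\[
r^{-d}\Var T_r(g)\to\big(D(Q)-\nu(\R^d)\big)\int g^2 .
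\]
Under (A3), we thus have $D(Q)=\nu(\R^d)>0$ and $\Var\Phi(\Lambda_n)=o(n^d)$. For $B\subset Q$, let $B_n=(B+\Z^d)\cap\Lambda_n$. Then $\Var\Phi(B_n)\le n^dD(Q)$, so that
\[
D(B)-J(B\times\R^d)=\lim_{n\to\infty}n^{-d}\Cov(\Phi(B_n),\Phi(\Lambda_n))=0 .
\]
Formula~\eqref{eq:dirichlet} follows from the symmetry and the periodicity of $J$, and extends to Schwartz functions by truncation.
\end{proof}

From now on, and until Section~\ref{sec:nongauss}, $\Phi$ is admissible. Set $\|f\|_*:=\sum_{j\in\Z^d}\Lip(f\chi_{1,j})$.

\begin{lemma}\label{lem:upper}
For $r\ge1$ and $g\in\cF_s(r)$, we have $\Var\Phi(g)\le Cv_s(r)$. Moreover,
\begin{equation}\label{eq:star}
\Var T_r(f)\le C\|f\|_*^2\,v_2(r).
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\in\cF_2(r)$, the sum in~\eqref{eq:dirichlet} has $O(r^d)$ non-zero terms, each at most $C\min(1,|x-y|/r)^2$. Thus $\cE(\varphi)\le Cv_2(r)$.

For $g=\varphi\one_W$, we may assume that $W$ lies in a cube of side $r$, and then $\cE(g)\le2\cE(\varphi)+2\cE(\one_W)$. If $\one_W(x+k)\ne\one_W(y+k)$, then $x+k$ is within distance $|x-y|$ of $\partial W$. For $t\le Cr$, the $t$-neighbourhood of $\partial W$ has volume $O(tr^{d-1})$ by convexity. The number of such $k$ is also $O(r^d)$, hence it is at most $Cr^{d-1}(1+\min(|x-y|,r))$. Since $\nu$ is finite and $\ell_1(r)\ge\ell_1(1)>0$, we obtain $\cE(\one_W)\le Cv_1(r)$.

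Finally, the positive and negative parts of $(f\chi_{1,j})(\cdot/r)$, divided by $C\Lip(f\chi_{1,j})$, belong to $\cF_2(2r)$. Summing the standard deviations gives~\eqref{eq:star}.
\end{proof}

\begin{remark}\label{rk:PL}
A Schwartz function is a limit for $\|\cdot\|_*$ of continuous, compactly supported, piecewise affine functions: multiply it by a smooth cutoff, then interpolate on a fine uniform triangulation. By~\eqref{eq:star}, it suffices to prove that $\bT_r(f)/\sqrt{v_2(r)}$ is asymptotically Gaussian for such piecewise affine functions.
\end{remark}

The upper bounds have matching lower bounds.

\begin{proposition}\label{prop:var}
\begin{enumerate}
\item For a non-zero Schwartz function $f$, $\Var T_r(f)\asymp v_2(r)$. In particular, $\Var T_r(f)=O(r^{d-2})$ if and only if $\int|y|^2\nu(dy)<\infty$, and then $r^{2-d}\Var T_r(f)\to\int\nabla f\cdot A\nabla f$.
\item Let $\Phi$ be weakly stationary and $d\ge2$. Then $\Var\Phi(rW)\asymp v_1(r)$ for every convex body $W$. If $V(r):=r^{1-d}\Var\Phi(B(0,r))$ is bounded or slowly varying, then $(L_1)$ holds.
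\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $G_z(u)=(f(u+z)-f(u))^2$. The integral over $u$ of $\sup_{|u'-u|\le\sqrt d}|\nabla G_z(u')|$ is at most $C\min(1,|z|)^2$. Comparing the sum in~\eqref{eq:dirichlet} with an integral, we get
\[
\Var T_r(f)=\frac{r^d}2\int\Big(\int_{\R^d}G_{y/r}(u)\,du\Big)\nu(dy)+O\big(v_2(r)/r\big).
\]
The function $z\mapsto\int G_z$ is continuous, positive for $z\neq0$, and tends to $2\int f^2$ at infinity. Near $0$ it is equivalent to the positive definite form $\int(z\cdot\nabla f)^2$. It is therefore bounded above and below by multiples of $\min(1,|z|)^2$, which gives the order of the variance. The limit follows by dominated convergence.

2. By~\eqref{eq:dirichlet}, $\Var\Phi(rW)=\int|rW\setminus(rW+y)|\,\nu(dy)$. Integrating over the chords of $W$ parallel to $z$ shows that $|W\setminus(W+z)|\ge c\min(1,|z|)$. This gives the lower bound, and Lemma~\ref{lem:upper} gives the upper one. In particular $V\asymp\ell_1$. If $V$ is bounded, then $\int|y|\,\nu(dy)<\infty$ and $(L_1)$ holds.

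In general, $V(r)=\int r\,\omega(|y|/r)\,\nu(dy)$, where $\omega(t)=|B(0,1)\setminus B(te_1,1)|$ has a derivative proportional to $(1-t^2/4)_+^{(d-1)/2}$. Hence $2\omega(t/2)-\omega(t)$ is nondecreasing, and positive for $t>0$. It follows that $V(2r)-V(r)\ge c\,r\,\nu(|y|\ge r)$, which gives $(L_1)$ when $V$ is slowly varying.
\end{proof}

The next proposition upgrades any polynomial bound on the variances to a bound on all moments. It uses the Rosenthal inequality for NA variables~\cite{Sha00}: if $(Y_j)$ is a finite centered NA family and $p\ge2$, then
\begin{equation}\label{eq:ros}
\Big\|\sum_jY_j\Big\|_p\le C_p\Big[\Big(\sum_j\|Y_j\|_2^2\Big)^{1/2}+\Big(\sum_j\|Y_j\|_p^p\Big)^{1/p}\Big].
\end{equation}
After splitting the indices into their $2^d$ classes modulo $2$, it applies to $Y_j=\bP(g\chi_{h,j})$ whenever $g\ge0$.

\begin{proposition}\label{prop:mom}
Let $w$ be a positive function such that $w(r)r^{-\gamma}$ is nondecreasing on $[1,\infty)$, for some $\gamma>0$. Suppose that $\Var\Phi(g)\le w(r)$ for all $r\ge1$ and $g\in\cF_s(r)$. Then, for each $p\geq2$, $\|\bP(g)\|_p\le C\sqrt{w(r)}$ for all $r\ge1$ and $g\in\cF_s(r)$.
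\end{proposition}

\begin{proof}
We may assume that $p>2d/\gamma$. Let $m(r)=\sup_{g\in\cF_s(r)}\|\bP(g)\|_p/\sqrt{w(r)}$. By (A2), $m$ is bounded on bounded intervals. Let $r\ge K\ge2$. We apply~\eqref{eq:ros} to the pieces~\eqref{eq:cut} and use $w(r/K)\le K^{-\gamma}w(r)$:
\[
m(r)\le C K^{(d-\gamma)/2}+CK^{d/p-\gamma/2}\,m(r/K),
\]
where $C$ depends only on $p$ and $d$. Fix $K$ so large that $CK^{d/p-\gamma/2}\le1/2$. Then $m$ is bounded, by induction on $\lfloor\log_Kr\rfloor$.
\end{proof}

In the plane we will use the following consequence.

\begin{corollary}\label{cor:plane}
Let $d=2$, $\nu(|y|>r)=O(r^{-2})$ and $\eta>0$. Let $g$ vanish outside a union of $n$ squares of side $h\ge1$, with $|g|\le a$ and $\Lip(g)\le a/h$. Then $\|\bP(g)\|_4\le C_\eta\,a\sqrt n\,h^\eta$.
\end{corollary}

\begin{proof}
Here $v_2(r)=O(1+\log r)$, so Proposition~\ref{prop:mom} applies with $w(r)=Cr^{2\eta}$. The tents of mesh $h/2$ cut $g_+/a$ and $g_-/a$ into $O(n)$ elements of $\cF_2(h)$. We conclude with~\eqref{eq:ros}.
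\end{proof}

\section{Gaussian limits}\label{sec:gauss}

\subsection{Counts in dimension $d\ge2$ and smooth statistics in dimension $d\ge3$}

\begin{theorem}\label{thm:high}
Let $s\in\{1,2\}$ and $d>s$, and assume $(L_s)$. Let $g_r$ be a linear combination, with fixed coefficients, of a fixed number of elements of $\cF_s(r)$ that vanish outside a common cube of side $r$. Then $Z_r=\bP(g_r)/\sqrt{v_s(r)}$ is asymptotically Gaussian.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:mom} applies with $w=Cv_s$ and $\gamma=d-s$. Fix $K\ge2$, let $h=r/(2K)$, and write $Z_r=\sum_jY_j$ with $Y_j=\bP(g_r\chi_{h,j})/\sqrt{v_s(r)}$. There are at most $(4K)^d$ non-zero terms. By~\eqref{eq:cut}, for $r\ge K$,
\begin{equation}\label{eq:pieces}
\|Y_j\|_p\le C_pK^{-(d-s)/2},
\end{equation}
with $C_p$ independent of $K$. We expand the cumulant of order $m$:
\[
\kappa_m(Z_r)=\sum_{j_1,\dots,j_m}\kappa(Y_{j_1},\dots,Y_{j_m}).
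\]
Call a tuple \emph{connected} if the graph on $\{1,\dots,m\}$ that joins $a$ and $b$ when $|j_a-j_b|_\infty\le2$ is connected. There are at most $C_mK^d$ connected tuples. By~\eqref{eq:pieces}, their total contribution is at most $C_mK^{d-m(d-s)/2}$.

A tuple that is not connected splits into two groups whose supports are at distance at least $h$. Let $u$ and $u'$ be fixed linear combinations of the functions $g_r\chi_{h,j}$ of the first and of the second group. Then
\[
\frac1{v_s(r)}\iint|u(x)||u'(y)|\,J(dx,dy)\le C\,\frac{r^s\,\nu\big(h\le|y|\le\sqrt d\,r\big)}{\ell_s(r)}\longrightarrow0
\]
by $(L_s)$, since $K$ is fixed. By Lemma~\ref{lem:newman}, the two groups are independent under every limit point of the law of $(Y_{j_1},\dots,Y_{j_m})$. All moments are bounded, so the joint cumulant tends to zero, uniformly over the boundedly many tuples.

We have shown that $\limsup_r|\kappa_m(Z_r)|\le C_mK^{d-m(d-s)/2}$ for every $K$. Hence $\kappa_m(Z_r)\to0$ for all $m>2d/(d-s)$. By the theorem of Marcinkiewicz, in the form of~\cite[Theorem 1]{Jan88}, a centered sequence whose variance converges, and whose cumulants of all sufficiently large orders tend to zero, converges to the Gaussian law with the limiting variance. We apply this along the subsequences on which $\Var Z_r$ converges.
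\end{proof}

For a suitable constant $\Lambda$, we have $\one_{rW}\in\cF_1(\Lambda r)$. Likewise, if $f$ is Lipschitz with compact support, then $f_+(\cdot/r)$ and $f_-(\cdot/r)$ are fixed multiples of elements of $\cF_2(\Lambda r)$. Together with Remark~\ref{rk:PL} and Proposition~\ref{prop:var}, this proves points~\ref{i:count} and~\ref{i:d3} of Theorem~\ref{thm:main}, and point~\ref{i:gff} for $d\ge3$.

\subsection{Slicing the test function in dimension $d\le2$}

In this section we assume that
\begin{equation}\label{eq:low}
d=1\ \text{ and }\ \int|y|^2\nu(dy)<\infty,\qquad\text{or}\qquad d=2\ \text{ and }\ \nu(|y|>r)=O(r^{-2}).
\end{equation}
The second case includes all $\nu$ with a finite second moment. We first show that constants can be approximated at no cost, by the averaging argument of Ghosh and Peres~\cite{GP17}.

\begin{lemma}\label{lem:rigid}
Assume~\eqref{eq:low}. For every bounded set $B$, there are compactly supported functions $\psi_n:\R^d\to[0,1]$, equal to $1$ on $B$, such that $\Var\Phi(\psi_n)\to0$.
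\end{lemma}

\begin{proof}
Let $\varphi:\R^d\to[0,1]$ be Lipschitz, equal to $1$ on $B(0,1)$ and to $0$ outside $B(0,2)$. Let $\varphi_k=\varphi(\cdot/2^k)$. If $d=1$, then $\Var\Phi(\varphi_k)\le C2^{-k}$ by~\eqref{eq:star}, and we are done. If $d=2$, then $\Var\Phi(\varphi_k)\le Ck$ for $k\ge1$. For $j\le k-2$, the sum rule gives
\[
\Cov(\Phi(\varphi_j),\Phi(\varphi_k))=\iint\varphi_j(x)(1-\varphi_k(y))\,J(dx,dy)\le C4^j\,\nu(|y|\ge2^{k-1})\le C4^{j-k}.
\]
Choose $k_0\ge1$ with $B\subset B(0,2^{k_0})$, and set $H_n=\sum_{k=k_0}^n1/k$ and $\psi_n=H_n^{-1}\sum_{k=k_0}^n\varphi_k/k$. Then $\Var\Phi(\psi_n)\le C/H_n\to0$.
\end{proof}

Let $F$ be bounded with compact support. Given $\delta>0$ and $\theta\in[0,\delta)$, let $t_k=\theta+k\delta$ for $k\in\Z$, and define the \emph{slices}
\[
F_k:=\pi_k(F)-\pi_k(0),\qquad\text{where }\ \pi_k(t):=\min(\max(t,t_k),t_{k+1}).
\]
They have compact support, they satisfy $|F_k|\le\delta$ and $\sum_kF_k=F$, and $O(1+\sup|F|/\delta)$ of them are non-zero. The next proposition is the key step in low dimension.

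\begin{proposition}\label{prop:slice}
Assume~\eqref{eq:low} and set
\[
\Delta:=\frac12\iint(F(x)-F(y))^2\min\Big(1,\frac{|F(x)-F(y)|}\delta\Big)J(dx,dy).
\]
There exists $\theta$ such that $0\le\cE(F)-\sum_k\cE(F_k)\le\Delta$ and, for all $\tau\in\R$,
\[
\Big|\E e^{i\tau\bP(F)}-\prod_k\E e^{i\tau\bP(F_k)}\Big|\le2\tau^2\Delta .
\]
\end{proposition}

\begin{proof}
The increments $F_k(x)-F_k(y)$ all have the same sign and add up to $F(x)-F(y)$. At most one of them is non-zero, unless a level $t_k$ lies strictly between $F(x)$ and $F(y)$. For $\theta$ uniform on $[0,\delta)$, this happens with probability at most $\min(1,|F(x)-F(y)|/\delta)$. Hence $\cE(F)-\sum_k\cE(F_k)$ is nonnegative and its average over $\theta$ is at most $\Delta$. We fix $\theta$ for which it is at most $\Delta$.

Let $U_k=\sum_{j<k}F_j=\min(F,t_k)-\min(0,t_k)$. Consider the functions
\[
a_k:=(t_k-F)_+,\qquad b_k:=\min((F-t_k)_+,\delta).
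\]
They are nonnegative and $a_kb_k=0$. They differ from $-U_k$ and $F_k$ by constants. Take $\psi_n$ as in Lemma~\ref{lem:rigid}, equal to $1$ on the support of $F$. Then $a_k\psi_n+U_k$ and $b_k\psi_n-F_k$ are constant multiples of $\psi_n$. Therefore
\[
\bP(-a_k\psi_n)\to\bP(U_k),\qquad\bP(b_k\psi_n)\to\bP(F_k)\qquad\text{in }L^2(\mathbb P).
\]
We apply Lemma~\ref{lem:newman} to $-\tau a_k\psi_n$ and $\tau b_k\psi_n$. Its right-hand side equals $4\tau^2\Cov(\Phi(-a_k\psi_n),\Phi(b_k\psi_n))$. Letting $n\to\infty$, we get
\[
\big|\E e^{i\tau\bP(U_{k+1})}-\E e^{i\tau\bP(U_k)}\,\E e^{i\tau\bP(F_k)}\big|\le4\tau^2\Cov(\Phi(U_k),\Phi(F_k)).
\]
It remains to sum over $k$ and to note that $2\sum_k\Cov(\Phi(U_k),\Phi(F_k))=\cE(F)-\sum_k\cE(F_k)$.
\end{proof}

We apply this to $F=f(\cdot/r)$, where $f$ is continuous, piecewise affine and compactly supported, with $\delta=\delta(r)\le1$. There are $O(1/\delta)$ slices. As in the proof of Lemma~\ref{lem:upper},
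\begin{equation}\label{eq:Delta}
\frac{\Delta}{v_2(r)}\le\frac C{\ell_2(r)}\int\min(|y|,r)^2\min\Big(1,\frac{|y|}{r\delta}\Big)\nu(dy).
\end{equation}
Let $Z_r=\bP(F)/\sqrt{v_2(r)}$ and $Y_k=\bP(F_k)/\sqrt{v_2(r)}$, and suppose that
\begin{equation}\label{eq:lind}
\sum_k\E\big[Y_k^2\,\one_{|Y_k|>t}\big]\longrightarrow0\qquad\text{for every }t>0 .
\end{equation}
Lindeberg's theorem, applied to independent copies of the $Y_k$, and Proposition~\ref{prop:slice} then give
\begin{equation}\label{eq:conclusion}
\limsup_{r\to\infty}\big|\E e^{i\tau Z_r}-e^{-\tau^2\Var Z_r/2}\big|\le3\tau^2\limsup_{r\to\infty}\frac\Delta{v_2(r)} .
\end{equation}
It remains to choose $\delta$ small enough for~\eqref{eq:lind} to hold, and large enough for~\eqref{eq:Delta} to be small.

\subsection{Central limit theorem in dimension $d=2$}

\begin{theorem}\label{thm:d2}
Let $d=2$. Suppose that $\int|y|^2\nu(dy)<\infty$, or that $\nu(|y|>r)\asymp r^{-2}$. Then $\bT_r(f)/\sqrt{v_2(r)}$ is asymptotically Gaussian for every Schwartz function $f$.
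\end{theorem}

\begin{proof}
By Remark~\ref{rk:PL}, we may take $f$ piecewise affine. Fix $\varepsilon\in(0,1/2)$ and let $\delta=r^{-\varepsilon}$. Splitting the integral in~\eqref{eq:Delta} at $R=r\delta^2=r^{1-2\varepsilon}$ gives
\[
\frac\Delta{v_2(r)}\le C\delta+\frac C{\ell_2(r)}\int_{|y|>R}\min(|y|,r)^2\nu(dy).
\]
Under the first hypothesis, the last integral tends to zero. Under the second one, it is at most $C(1+\varepsilon\log r)$, while $\ell_2(r)\ge c\log r$. In both cases $\limsup\Delta/v_2(r)\le C\varepsilon$, with $C$ independent of $\varepsilon$.

We now check~\eqref{eq:lind}. The gradient of $F_k$ vanishes almost everywhere outside a closed set $\Sigma_k$, which is a union of $O(1)$ rectangles of length $O(r)$ and width $O(r\delta)$: one for each triangle on which $f$ is not constant. Consider the tents of mesh $h=r\delta^{2/3}$. Let $I$ be the set of indices of those whose support meets $\Sigma_k$, so that $|I|=O(\delta^{-2/3})$. We write $F_k=G+G'$, where
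\[
G=F_k\sum_{j\in I}\chi_{h,j},\qquad G'=\sum_{j\notin I}F_k\chi_{h,j}.
\]
The function $G$ is bounded by $\delta$, it is $C\delta/(r\delta)$-Lipschitz, and it vanishes outside $O(\delta^{-4/3})$ squares of side $r\delta$. For $j\notin I$, the slice $F_k$ is constant on the support of $\chi_{h,j}$. Hence $G'$ is bounded by $\delta$, it is $C\delta/h$-Lipschitz, and it vanishes outside $O(\delta^{-4/3})$ squares of side $h$. Corollary~\ref{cor:plane}, applied to $G$ and to $G'$, yields
\[
\|\bP(F_k)\|_4\le C_\eta\,\delta\cdot\delta^{-2/3}r^\eta=C_\eta\,\delta^{1/3}r^\eta ,
\]
uniformly in $k$. Since $v_2(r)\ge\ell_2(1)>0$, we obtain $\sum_k\E Y_k^4\le C\delta^{1/3}r^{4\eta}$. This tends to zero if $\eta<\varepsilon/12$, which proves~\eqref{eq:lind}. We conclude by letting $\varepsilon\to0$ in~\eqref{eq:conclusion}.
\end{proof}

\subsection{Central limit theorem in dimension $d=1$}

\begin{theorem}\label{thm:d1}
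Let $d=1$ and $\int|y|^2\nu(dy)<\infty$. Then $\bT_r(f)/\sqrt{v_2(r)}$ is asymptotically Gaussian for every Schwartz function $f$.
\end{theorem}

\begin{proof}
We again take $f$ piecewise affine, now with $\delta=M/r$ for a large constant $M$. By~\eqref{eq:Delta},
\[
\Delta/v_2(r)\le C\int|y|^2\min(1,|y|/M)\,\nu(dy),
\]
which tends to zero as $M\to\infty$. So it suffices to prove~\eqref{eq:lind} for fixed $M$.

Let $I$ be a bounded interval and $L\ge1$. The function $\varphi_I=\min(1,\operatorname{dist}(\cdot,I^c)/L)$ is the difference of two monotone $(1/L)$-Lipschitz functions, each of which varies only on an interval of length at most $L$. For each of them, the sum in~\eqref{eq:dirichlet} is at most
\[
(L+|x-y|+1)\min(1,|x-y|/L)^2\le3|x-y|^2/L .
\]
Hence $\|\bP(\varphi_I)\|_2\le CL^{-1/2}$. The function $\one_I-\varphi_I$ is bounded by $1$ and vanishes outside two intervals of length $L$, so $\|\bP(\one_I-\varphi_I)\|_4\le C_L$ by (A2). Both bounds are uniform in $I$.

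Next, $F_k/\delta$ is the average of $\one_{F>t}-\one_{0>t}$ over $t\in[t_k,t_{k+1}]$. Up to a sign, each of these functions is a sum of $O(1)$ indicators of bounded intervals. Thus $X_{r,k}:=\bP(F_k)/\delta$ is, for every $L$, the sum of a variable with $L^2$ norm at most $CL^{-1/2}$ and of a variable with $L^4$ norm at most $C_L$. The family $(X_{r,k}^2)$ is therefore uniformly integrable. Since $v_2(r)\asymp1/r$, we have $|Y_k|\le CMr^{-1/2}|X_{r,k}|$. There are $O(r/M)$ slices, so the sum in~\eqref{eq:lind} is at most
\[
CM\sup_k\E\big[X_{r,k}^2\one_{|X_{r,k}|>ct\sqrt r/M}\big],
\]
which tends to zero.
\end{proof}

With Proposition~\ref{prop:var}, this completes the proof of points~\ref{i:gff} and~\ref{i:log} of Theorem~\ref{thm:main}.

\section{Non-Gaussian limits}\label{sec:nongauss}

Cram\'er's theorem states that if a sum of two independent variables is Gaussian, then both of them are~\cite[Section XV.8]{Fel71}. We use it in the following form.

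\begin{lemma}\label{lem:cramer}
Let $Z_n=A_n+B_n$, where $A_n$ and $B_n$ are independent and centered, and $\Var Z_n$ is bounded. If $A_n$ converges in distribution to a non-Gaussian law, then $\liminf\Var Z_n>0$, and no subsequence of $Z_n/\sqrt{\Var Z_n}$ has a Gaussian limit.
\end{lemma}

\begin{proof}
The limit of $A_n$ is not a point mass, which gives the first claim. Every subsequence has a further subsequence along which $\Var Z_n$ and the law of $B_n$ converge. The limit of $Z_n$ is then a convolution with a non-Gaussian factor.
\end{proof}

\subsection{A repulsive point process without central limit theorem}

Let $\nu_0$ be a finite non-zero measure on $\R^d\setminus\{0\}$, and define $\ell_s^0$ and $v_s^0$ from $\nu_0$ as $\ell_s$ and $v_s$ were defined from $\nu$.

\begin{theorem}\label{thm:cex}
Let $s\in\{1,2\}$. Suppose that $v_s^0(r)\ge r^\gamma$ for some $\gamma>0$ and all large $r$, which is automatic if $d>s$. There is a weakly stationary admissible simple point process with $\ell_s\asymp\ell_s^0$ and the following property. Let $f$ be the indicator of a convex body if $s=1$, and a non-zero function in $C_c^\infty(\R^d)$ if $s=2$. Along any sequence $r\to\infty$ such that
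\begin{equation}\label{eq:bad}
r^s\nu_0(r<|y|\le2r)\ge c\,\ell_s^0(r),
\end{equation}
the variables $\bT_r(f)/\sqrt{\Var T_r(f)}$ have no Gaussian limit point.

If $\nu_0(dy)=|y|^{-d-\alpha}\one_{|y|>1}dy$ with $0<\alpha<\min(d,s)$, then~\eqref{eq:bad} holds for all large $r$, and $\nu(|y|>r)\asymp r^{-\alpha}$.
\end{theorem}

The process is a superposition of finite clusters. Their negative association comes from log-concavity, as for the exchangeable measures of~\cite{Pem00} and the finite processes of~\cite{LS19}. The underlying lattices are hidden from the pair correlation by band-limited displacements, in the spirit of the cloaking of~\cite{KKT20}.

\begin{proof}
\emph{Construction.} Let $p$ be a Schwartz probability density whose Fourier transform $\hat p(\xi)=\int p(x)e^{2\pi i\xi\cdot x}dx$ is supported in $B(0,1/4)$. For instance, take the normalized squared modulus of a band-limited Schwartz function. Set $p_-=p$ and $p_+=p(\cdot-e_1)$.

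For an even $N\ge2$, let $E_+$ and $E_-$ be disjoint sets of size $N$. Let $S$ be a uniform subset of $E_+\cup E_-$ of size $N$, conditioned on
\[
|\zeta-N/2|\le\sqrt N,\qquad\text{where }\ \zeta:=|S\cap E_+| .
\]
An \emph{$N$-cluster} is the point process $\sum_{e\in S}\delta_{Y_e}$, where the $Y_e$ are independent of each other and of $S$, and $Y_e$ has density $p_\pm$ for $e\in E_\pm$. It is NA by Lemmas~\ref{lem:disp} and~\ref{lem:cluster}.

Let $m_0=\nu_0(|y|\le2)$ and $m_j=\nu_0(2^j<|y|\le2^{j+1})$ for $j\ge1$, and put $N_j=2\lceil2^{jd}m_j\rceil+2$. For each $j\ge0$ and $k\in\Z^d$, take an independent $N_j$-cluster and map it by $y\mapsto2^j(k+y)$. Let $\Phi$ be the superposition of all these clusters.

\emph{Second-order properties.} By symmetry $\E\zeta=N/2$, and $V:=\Var\zeta\le N/4$ by negative association. An $N$-cluster has intensity $\frac N2(p_++p_-)$. Its measure $J$ has density
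\[
(N/2-V)(p_+\otimes p_++p_-\otimes p_-)+V(p_+\otimes p_-+p_-\otimes p_+),
\]
and total mass $N$. By the Poisson summation formula and the support of $\hat p$, for $a,b\in\{+,-\}$,
\[
\sum_{k\in\Z^d}p_a(x-k)=1,\qquad\sum_{k\in\Z^d}p_a(x-k)p_b(y-k)=\int p_a(x-u)p_b(y-u)\,du .
\]
So $\Phi$ is a simple NA point process with constant intensity $\rho=\sum_jN_j2^{-jd}<\infty$. It is weakly stationary, and
\begin{equation}\label{eq:nu}
\nu=\sum_{j\ge0}N_j2^{-jd}\,\mathrm{Law}(2^j\eta_j).
\end{equation}
Here $\eta_j$ is the difference of two independent variables with density $p$, plus an independent vector in $\{0,e_1,-e_1\}$. Since $\nu(\R^d)=\rho=D(Q)$, the process is hyperuniform, by the proof of Lemma~\ref{lem:dirichlet}. It is admissible by Lemma~\ref{lem:subP}.

The density $p$ is analytic, so its support is unbounded. Uniformly in $j$, we thus have $\mathbb P(|\eta_j|>1)\ge c$, and also $\mathbb P(|\eta_j|>t)\le C(1+t)^{-3}$. Therefore
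\[
\ell_s(r)\asymp\sum_jN_j2^{-jd}\min(2^j,r)^s .
\]
Replacing $N_j2^{-jd}$ by $m_j$ in this sum gives a quantity comparable to $\ell_s^0(r)$. The rounding in the definition of $N_j$ contributes $O(r^{d-s}+\log r)=O(v_s^0(r))$ to $v_s(r)$. Hence $\ell_s\asymp\ell_s^0$. In the power-law case, $N_j2^{-jd}\asymp2^{-j\alpha}$, and~\eqref{eq:nu} gives $\nu(|y|>r)\asymp r^{-\alpha}$.

\emph{Failure of the CLT.} For $r$ satisfying~\eqref{eq:bad}, there is $j=j(r)$ such that $\lambda:=2^j/r\in[1/2,2]$ and $m_j\ge\frac12\nu_0(r<|y|\le2r)$. Then $N:=N_j\asymp v_s(r)\to\infty$, and $\Var T_r(f)\le CN$ by Lemma~\ref{lem:upper}. After passing to a subsequence, $\lambda\to\lambda_0$.

Consider the function $\beta(u)=\int f(\lambda_0x)(p_+-p_-)(x-u)\,dx$. Its Fourier transform is supported in $B(0,1/4)$. It is not identically zero, because $\hat f$ is a non-zero entire function and $\hat p(0)=1$. The values of $\beta$ on $\Z^d$ are the Fourier coefficients of $\hat\beta$ on the unit cube. Hence $\beta(k)\neq0$ for some $k\in\Z^d$.

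Let $A_r$ be the contribution of the cluster $(j,k)$ to $\bT_r(f)/\sqrt N$. It is independent of the other contributions. Given $\zeta$, it is $N^{-1/2}$ times a sum of $N$ independent bounded variables. Its conditional mean is $(\beta(k)+o(1))(\zeta-N/2)/\sqrt N$, and its conditional variance converges to a constant. By the central limit theorem for the hypergeometric law, $(\zeta-N/2)/\sqrt N$ converges to a variable $\zeta_\infty$ with law $\mathcal N(0,1/8)$ conditioned on $[-1,1]$. So $A_r$ converges to the sum of $\beta(k)\zeta_\infty$ and of an independent Gaussian variable. Since $\zeta_\infty$ is bounded and not constant, this sum is not Gaussian, by Cram\'er's theorem. Lemma~\ref{lem:cramer} concludes the proof.
\end{proof}

This proves point~\ref{i:cex} of Theorem~\ref{thm:main} and the ``only if'' parts of Corollary~\ref{cor:dich}. For the ``if'' parts, note that $\nu(|y|>r)\asymp r^{-\alpha}$ with $\alpha\ge s$ implies $(L_s)$, and that $\nu$ has a finite second moment when $\alpha>2$.

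\subsection{A strictly stationary field without central limit theorem}

\begin{theorem}\label{thm:field}
Let $d\ge1$ and $\alpha\in(0,2)$. There is a strictly stationary field $(X_x)_{x\in\Z^d}$ such that $\Phi=\sum_xX_x\delta_x$ is admissible, $\nu(\{y\})\asymp|y|^{-d-\alpha}$, and $\bT_r(f)/\sqrt{\Var T_r(f)}$ has no Gaussian limit point. Here $f$ is any non-zero function in $C_c^\infty(\R^d)$ or, if $\alpha<1$, the indicator of any convex body.
\end{theorem}

\begin{proof}
Let $G$ be the centered Gaussian field on $\Z^d$ with $\Cov(G_x,G_y)=-|x-y|^{-d-\alpha}$ for $x\ne y$ and $\Var G_x=\sum_{y\ne0}|y|^{-d-\alpha}$. This covariance is a graph Laplacian, hence it is positive semidefinite. Let $g=(g_z^j)_{j\ge0,\,z\in\Z^d}$ be independent standard Gaussian variables, independent of $G$. With $R=2^j$, set
\[
Z^j_x=R^{-d/2}\sum_{z\in x+[0,R)^d}g_z^j,\qquad H_x^j=R^{-(d+\alpha)/2}\big(\sin Z_x^j-\sin Z^j_{x+Re_1}\big),\qquad X_x=G_x+\varepsilon\sum_{j\ge0}H_x^j .
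\]
The series converges uniformly. As a function of $g$, the variable $H_x^j$ has a gradient of norm at most $2R^{-(d+\alpha)/2}$. Moreover, $H_x^j$ and $H_y^j$ depend on disjoint sets of coordinates when $|x-y|_\infty\ge2R$. For $\varepsilon$ small enough, it follows that
\begin{equation}\label{eq:dom}
\varepsilon^2\sum_j\big|\nabla H_x^j(g)\cdot\nabla H_y^j(g')\big|\le\tfrac12|x-y|^{-d-\alpha}\qquad\text{for all }x\ne y\text{ and all }g,g'.
\end{equation}

Let $F$ and $F'$ be smooth functions with bounded derivatives of $(X_x)_{x\in I}$ and $(X_y)_{y\in I'}$, where $I$ and $I'$ are finite and disjoint. Let $(G^t,g^t)$ be $t(G,g)$ plus $\sqrt{1-t^2}$ times an independent copy, and let $X^t$ be the corresponding field. The Gaussian covariance identity~\cite{HPS98}, applied after truncating the sum over $j$, gives
\[
\Cov(F,F')=\int_0^1\E\sum_{x\in I,\,y\in I'}\partial_xF(X)\,\partial_yF'(X^t)\Big[-|x-y|^{-d-\alpha}+\varepsilon^2\sum_j\nabla H^j_x(g)\cdot\nabla H^j_y(g^t)\Big]dt .
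\]
By~\eqref{eq:dom}, the bracket is negative and comparable to $-|x-y|^{-d-\alpha}$. Taking $F$ and $F'$ nondecreasing shows, by approximation, that $X$ is NA. Taking them linear gives $\nu(\{y\})\asymp|y|^{-d-\alpha}$. The covariances of $G$ sum to zero, and so do those of each $H^j$, which is a difference of two translates of a finitely dependent field. The double series converges absolutely, so $X$ is hyperuniform, and $\Phi$ is admissible.

By Lemma~\ref{lem:upper}, $\Var T_r(f)\le Cr^{d-\alpha}$. Choose $j$ with $R=2^j\in[r,2r)$, and pass to a subsequence along which $R/r\to\lambda$. The contribution of $H^j$ to $r^{-(d-\alpha)/2}\,\bT_r(f)$ is independent of the rest, and equals
\[
A_r=\varepsilon\,r^{-(d-\alpha)/2}R^{-(d+\alpha)/2}\sum_x\Big(f\Big(\frac xr\Big)-f\Big(\frac{x-Re_1}r\Big)\Big)\sin Z_x^j .
\]
This variable is bounded by a constant. For $z\in x+[0,R)^d$, we have $\E[g^j_z\sin Z^j_x]=e^{-1/2}R^{-d/2}$. Bessel's inequality and a Riemann sum then give
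\[
\Var A_r\ge\sum_z\E[A_rg_z^j]^2\longrightarrow\frac{\varepsilon^2}{e\,\lambda^{2d+\alpha}}\int_{\R^d}\big|(f-f(\cdot-\lambda e_1))*\one_{[0,\lambda)^d}\big|^2 .
\]
The limit is positive, since a product of non-zero entire functions is non-zero. Every limit point of $A_r$ is therefore bounded and not constant, hence not Gaussian. We conclude with Lemma~\ref{lem:cramer}.
\end{proof}

\section{Generalization to randomly shifted processes}\label{sec:stat}

A periodic process, such as a perturbed lattice, is usually made stationary by a uniform shift. The shifted process need not be NA, but the results on smooth statistics carry over.

\begin{theorem}
Let $\Phi$ be admissible with $\rho=\E\Phi(Q)$, and let $U$ be uniform on $Q$ and independent of $\Phi$. For a Schwartz function $f$, let $T^U_r(f)=\int f((x+U)/r)\,\Phi(dx)$. Then
\[
\Big\|T_r^U(f)-\rho r^d\int f-\bT_r(f)\Big\|_2=o\big(\sqrt{v_2(r)}\big).
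\]
Consequently, points~\ref{i:d3}, \ref{i:gff} and~\ref{i:log} of Theorem~\ref{thm:main} hold for $T_r^U(f)$.
\end{theorem}

\begin{proof}
Condition on $U=u$. The mean measure is periodic, so the Poisson summation formula gives $\E[T_r^U(f)\mid U=u]=\rho r^d\int f+O(r^{-1})$, uniformly in $u$. The error is $o(\sqrt{v_2(r)})$, since $v_2(r)\ge c/r$. Moreover $\|f(\cdot+u/r)-f\|_*\le C/r$. By~\eqref{eq:star}, the conditional variance of $T_r^U(f)-T_r(f)$ is at most $Cv_2(r)/r^2$.
\end{proof}

\section{Results related to negative association}\label{sec:NA}

We use the following standard facts~\cite{JP83,BS07}. Negative association is preserved by unions of independent families, by nondecreasing functions of disjoint groups of coordinates, and by convergence in distribution. The indicators of disjoint events are NA. It follows that superpositions of independent NA random measures are NA. By approximation with simple functions, it also follows that $(\Phi(u_1),\dots,\Phi(u_n))$ is NA when the $u_i$ are nonnegative, bounded and compactly supported, with $u_iu_j=0$ for $i\neq j$.

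The first lemma is a form of Newman's inequality~\cite{New84,BS07}.

\begin{lemma}\label{lem:newman}
Assume (A1) and (A2). If $u$ and $u'$ are bounded and compactly supported, and $uu'=0$, then
\[
\big|\E e^{i\bP(u+u')}-\E e^{i\bP(u)}\,\E e^{i\bP(u')}\big|\le4\iint|u(x)||u'(y)|\,J(dx,dy).
\]
\end{lemma}

\begin{proof}
Let $F$ and $F'$ be real $1$-Lipschitz functions of $\Phi(u)$ and $\Phi(u')$, and let $a=\Phi(|u|)$ and $a'=\Phi(|u'|)$. The variables $a\pm F$ are nondecreasing functions of $(\Phi(u_+),\Phi(u_-))$, and similarly for $a'\pm F'$. Hence
\[
2\Cov(a,a')+2\Cov(F,F')=\Cov(a+F,a'+F')+\Cov(a-F,a'-F')\le0 .
\]
Replacing $F$ by $-F$, we get $|\Cov(F,F')|\le-\Cov(a,a')=\iint|u(x)||u'(y)|\,J(dx,dy)$. We apply this to the four pairs of sines and cosines.
\end{proof}

The next lemma is the sub-Poisson property of NA point processes~\cite{BY14}.

\begin{lemma}\label{lem:subP}
If $\Phi$ is a simple NA point process and $B$ is a bounded Borel set, then $\E e^{\Phi(B)}\le\exp((e-1)\E\Phi(B))$.
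\end{lemma}

\begin{proof}
Partition $B$ into small cells $B_i$, and let $I_i=\one_{\Phi(B_i)\ge1}$. These variables are NA, so
\[
\E e^{\sum_iI_i}\le\prod_i\big(1+(e-1)\E I_i\big)\le\exp\big((e-1)\E\Phi(B)\big).
\]
As the mesh tends to zero, $\sum_iI_i\to\Phi(B)$ because $\Phi$ is simple. We conclude with Fatou's lemma.
\end{proof}

The last two lemmas show that the clusters of Section~\ref{sec:nongauss} are NA.

\begin{lemma}\label{lem:disp}
Let $(I_e)$ be a finite NA family with values in $\{0,1\}$. Let $(Y_e)$ be independent random points, independent of $(I_e)$. Then $\Psi=\sum_eI_e\delta_{Y_e}$ is NA.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_n$ be disjoint, and set $z_{e,i}=\one_{Y_e\in B_i}$. The array $z$ is NA, as a union of independent families of indicators of disjoint events. Let $F$ and $F'$ be bounded nondecreasing functions of disjoint groups of the variables $\Psi(B_i)=\sum_eI_ez_{e,i}$. Given $z$, they are nondecreasing functions of disjoint groups of the $I_e$. Hence $\E[FF']\le\E\big[\E[F\mid z]\,\E[F'\mid z]\big]$. The two conditional expectations are nondecreasing functions of disjoint groups of entries of $z$, so the right-hand side is at most $\E F\,\E F'$.
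\end{proof}

\begin{lemma}\label{lem:cluster}
Let $E_+$ and $E_-$ be disjoint finite sets and let $I$ be an interval. Let $S$ be uniform among the subsets of $E_+\cup E_-$ of size $n$ such that $|S\cap E_+|\in I$, assuming that there is one. Then $(\one_{e\in S})_e$ is NA.
\end{lemma}

\begin{proof}
We use the theorem of Feder and Mihail~\cite{FM92}, in the form of~\cite[Theorem 4.8]{BBL09}. Consider a class of laws of random subsets of finite sets, closed under conditioning on the presence or absence of an element. If each of these laws is carried by sets of one size and has nonpositive pairwise correlations, then each of them is NA.

The laws of the lemma form such a closed class, so it suffices to check the pairwise correlations. Let $\zeta=|S\cap E_+|$. For $e\in E_+$ and $e'\in E_-$, the covariance equals $-\Var\zeta/(|E_+||E_-|)\le0$. For distinct $e,e'\in E_+$, let
\[
u(k)=\binom{|E_-|}{n-k}\one_{k\in I},\qquad U(i)=\sum_k\binom{|E_+|-2}{k}u(k+i).
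\]
A configuration of $\{e,e'\}$ with $i$ elements present has a probability proportional to $U(i)$. The sequence $U$ is a convolution of two log-concave sequences without internal zeros, so it is log-concave. The inequality $U(0)U(2)\le U(1)^2$ says that the covariance is nonpositive. The case $e,e'\in E_-$ is symmetric.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BY14} B.~B{\l}aszczyszyn and D.~Yogeshwaran. On comparison of clustering properties of point processes. \emph{Adv. in Appl. Probab.} 46 (2014).

\bibitem{BBL09} J.~Borcea, P.~Br\"and\'en and T.~M.~Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.} 22 (2009).

\bibitem{BS07} A.~Bulinski and A.~Shashkin. \emph{Limit Theorems for Associated Random Fields and Related Systems}. World Scientific, 2007.

\bibitem{FM92} T.~Feder and M.~Mihail. Balanced matroids. \emph{Proc. 24th ACM Symposium on Theory of Computing} (1992).

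\bibitem{Fel71} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol. II}, 2nd ed. Wiley, 1971.

\bibitem{FL26} D.~Flimmel and L.~Lotz. Decorated lattices: hyperuniformity and limit theorems. arXiv:2611.20213 (2026).

\bibitem{GLP17} S.~Ghosh, T.~M.~Liggett and R.~Pemantle. Multivariate CLT follows from strong Rayleigh property. \emph{Proc. ANALCO} (2017).

\bibitem{GP17} S.~Ghosh and Y.~Peres. Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues. \emph{Duke Math. J.} 166 (2017).

\bibitem{HR24} A.~Haimi and J.~L.~Romero. Normality of smooth statistics for planar determinantal point processes. \emph{Bernoulli} 30 (2024).

\bibitem{Her84} N.~Herrndorf. An example on the central limit theorem for associated sequences. \emph{Ann. Probab.} 12 (1984).

\bibitem{HPS98} C.~Houdr\'e, V.~P\'erez-Abreu and D.~Surgailis. Interpolation, correlation identities, and inequalities for infinitely divisible variables. \emph{J. Fourier Anal. Appl.} 4 (1998).

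\bibitem{Jan88} S.~Janson. Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs. \emph{Ann. Probab.} 16 (1988).

\bibitem{JP83} K.~Joag-Dev and F.~Proschan. Negative association of random variables with applications. \emph{Ann. Statist.} 11 (1983).

\bibitem{KKT20} M.~A.~Klatt, J.~Kim and S.~Torquato. Cloaking the underlying long-range order of randomly perturbed lattices. \emph{Phys. Rev. E} 101 (2020).

\bibitem{KY24} M.~Krishnapur and D.~Yogeshwaran. Stationary random measures: covariance asymptotics, variance bounds and central limit theorems. arXiv:2411.08848 (2024).

\bibitem{LR25} R.~Lachi\`eze-Rey. Hyperuniform random measures, transport and rigidity. arXiv:2510.18392 (2025).

\bibitem{LS19} G.~Last and R.~Szekli. On negative association of some finite point processes on general state spaces. \emph{J. Appl. Probab.} 56 (2019).

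\bibitem{Lyo14} R.~Lyons. Determinantal probability: basic properties and conjectures. \emph{Proc. International Congress of Mathematicians, Seoul}, Vol. IV (2014).

\bibitem{MY80} Ph.~A.~Martin and T.~Yalcin. The charge fluctuations in classical Coulomb systems. \emph{J. Stat. Phys.} 22 (1980).

\bibitem{Mas25} G.~Mastrilli. Asymptotic fluctuations of smooth linear statistics of independently perturbed lattices. arXiv preprint (2025).

\bibitem{New84} C.~M.~Newman. Asymptotic independence and limit theorems for positively and negatively dependent random variables. In \emph{Inequalities in Statistics and Probability}, IMS Lecture Notes 5 (1984), 127--140.

\bibitem{Pem00} R.~Pemantle. Towards a theory of negative dependence. \emph{J. Math. Phys.} 41 (2000).

\bibitem{PDL19} A.~Poinas, B.~Delyon and F.~Lavancier. Mixing properties and central limit theorem for associated point processes. \emph{Bernoulli} 25 (2019).

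\bibitem{RV07} B.~Rider and B.~Vir\'ag. Complex determinantal processes and $H^1$ noise. \emph{Electron. J. Probab.} 12 (2007).

\bibitem{Sha00} Q.-M.~Shao. A comparison theorem on moment inequalities between negatively associated and independent random variables. \emph{J. Theoret. Probab.} 13 (2000).

\bibitem{Sos02} A.~Soshnikov. Gaussian limit for determinantal random point fields. \emph{Ann. Probab.} 30 (2002).

\bibitem{Tor18} S.~Torquato. Hyperuniform states of matter. \emph{Phys. Rep.} 745 (2018).

\bibitem{TKK21} S.~Torquato, J.~Kim and M.~A.~Klatt. Local number fluctuations in hyperuniform and nonhyperuniform systems: higher-order moments and distribution functions. \emph{Phys. Rev. X} 11 (2021).

\end{thebibliography}

\end{document}
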